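# Quantization of Left-Covariant Differential Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We classify the pairs consisting of a formal quantum group and a left-covariant differential calculus on it which deforms the de Rham complex in all degrees. They correspond bijectively to formal families of Lie bialgebras together with an invariant affine structure on the dual Poisson group in which the Poisson bracket has degree at most two. Thus, for an arbitrary finite-dimensional Lie bialgebra, the existence of a quantization with such a calculus is decided by finitely many algebraic equations. There are no obstructions of higher order in the deformation parameter.

**MSC (2020):** 17B37, 53D55, 58B32.

## 0. Introduction

Woronowicz's 3D-calculus on $SU_q(2)$ [25] deforms the de Rham complex in every degree. No bicovariant calculus [26] on a standard simple quantum group does so [1]. Schmüdgen and Schüler [20] looked for further left-covariant calculi with the classical limit and found that the difficulty lies in degree two. Only two members of their two-parameter family of calculi on $SL_q(3)$ have the right number of 2-forms. Complexes of classical size were later constructed on $SL_q(N)$ [21] and on its flag manifold [18], and classified on $SL_q(2)$ under additional assumptions [10]. These results rest on explicit generators and relations.

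For general quantum groups the problem has been analysed to first order in the deformation parameter $h$. Beggs and Majid [1] and Hawkins [9] showed that a calculus requires a flat contravariant connection. Hawkins found a further obstruction, the metacurvature, coming from forms of higher degree. In the symplectic case it vanishes exactly when the Poisson bivector is at most quadratic in affine coordinates. Majid and Tao [15] identified the flat left-covariant connections with pre-Lie structures on the dual Lie algebra $\mathfrak g^*$. They went to all orders for enveloping algebras and certain bicrossproducts.

To my knowledge it has remained open whether the semiclassical conditions suffice in general. They do not suffice for a *given* first order calculus: changing the parameters in [20] at order $h^2$ preserves the semiclassical limit but destroys 2-forms.

We prove that suitable corrections of higher order always exist. A Lie bialgebra $\mathfrak g$ has a quantization with a left-covariant deformation of the de Rham complex if and only if $\mathfrak g^*$ has a pre-Lie structure satisfying the identity (2.2) below. Moreover, formal families of solutions parametrize all such quantum groups with calculi. This is the analogue for differential calculi of the theorem of Etingof and Kazhdan [6].

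The idea is as follows. The quantum Lie algebra of a calculus gives coordinates on the dual Poisson group in which the left-invariant vector fields are affine and the Poisson bracket is at most quadratic. Such brackets can be quantized without raising degrees, as conjectured by Drinfeld [5] and proved by Kontsevich [12]. That construction does not provide a comultiplication. We use Tamarkin's stronger formality theorem [22] to carry the invariant polyvector fields into the Hochschild complex. A bar construction turns them into a bialgebra acting on the quantized coordinates, and a twist makes the coordinates a coideal of its dual.

Obtaining a quantum group from a Gerstenhaber algebra by Koszul duality is an idea of Tamarkin [23]. Formality has also been used to quantize shifted coisotropic structures in a categorical sense [17], [19]. Here we need a strict action which preserves degrees.

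Section 1 translates calculi into quadratic group laws. Section 2 describes their semiclassical limits and states the main theorem. Section 3 quantizes the invariant vector fields, and Section 4 completes the proof. Section 5 contains examples.

Tensor products over $\mathbb C[[h]]$ are completed. A *QUE algebra* is a topologically free Hopf algebra $U$ over $\mathbb C[[h]]$ with $U/hU=U(\mathfrak g)$, where $n=\dim\mathfrak g<\infty$. We write $x=(x_1,\dots,x_n)$.

## 1. Left-covariant differential calculi on formal quantum groups

Let $U$ be a QUE algebra and $\mathcal A=U^*$ its algebra of functions. A *quantum Lie algebra* is a submodule $\mathcal X\subset\ker\varepsilon$ with a basis $X_1,\dots,X_n$ which reduces to a basis of $\mathfrak g$ and satisfies
$$\Delta X_i=1\otimes X_i+\sum_jX_j\otimes f^j_i,\qquad f_i^j\in U.\tag{1.1}$$
We use the general theory in [20, Section 1]. The corresponding left-covariant first order calculus is $\Gamma=\bigoplus_i\mathcal A\,\omega_i$, with
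$$da=\sum_i(X_i*a)\,\omega_i,\qquad \omega_ja=\sum_i(f^j_i*a)\,\omega_i,$$
where $X*a=(\mathrm{id}\otimes X)\Delta a$.

Put $W=\mathbb C[[h]]1\oplus\mathcal X$. The universal higher order calculus is $\Gamma^\wedge=\mathcal A\otimes\Lambda$. Here $\Lambda$ is the tensor algebra of $\mathcal X^*$ modulo the ideal generated by
$$\mathcal S=\Big\{\sum_{i,j}(X_iX_j)(a)\,\omega_i\otimes\omega_j:\ a\in\mathcal A,\ a|_W=0\Big\}.$$
We call the calculus *flat* if $\Lambda^k$ is free of rank $\binom nk$ for every $k$.

**Lemma 1.** *The rank of $\Lambda^2$ is at most $\binom n2$. The following are equivalent:*

(i) *The calculus is flat.*

(ii) *The rank of $\Lambda^2$ is $\binom n2$.*

(iii) *There are $c_{ij}^k$ and $b_{ij}^{kl}=b_{ij}^{lk}$ in $\mathbb C[[h]]$ such that*
$$X_iX_j-X_jX_i=\sum_kc^k_{ij}X_k+h\sum_{k,l}b^{kl}_{ij}X_kX_l.\tag{1.2}$$

*In this case $\Gamma^\wedge/h\Gamma^\wedge$ is the de Rham complex of the formal group of $\mathfrak g$.*

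**Proof.** Let $L\subset\mathcal X\otimes\mathcal X$ consist of the tensors whose product lies in $\mathcal X$. Since $W$ is a direct summand of $U$, the module $L$ is the annihilator of $\mathcal S$. It is therefore a direct summand of the same rank as $\Lambda^2$. By the Poincaré–Birkhoff–Witt theorem, $L/hL$ consists of antisymmetric tensors. This proves the bound. Equality holds exactly when $L$ projects isomorphically onto the antisymmetric tensors, which is (iii).It remains to deduce (i) from (iii). Let $Q=T(\mathcal X)/(L)$. Then $Q/hQ=S(\mathfrak g)$, so the ordered monomials span each $Q_k$ by Nakayama's lemma. There are surjections $Q_k\to W^k/W^{k-1}$, and the ordered monomials form a topological basis of $U$. Induction on $k$ shows that those of degree at most $k$ form a basis of $W^k$ and that $Q_k$ is free. The case $k=2$ also gives $\mathcal S=L^\perp$.

The degree $k$ part $\mathcal X^{\otimes k}\to\dots\to Q_k$ of the bar complex of $Q$ is a finite complex of free modules. Since $S(\mathfrak g)$ is Koszul, its reduction modulo $h$ is exact except at the left end, where the kernel has dimension $\binom nk$. Hence it is the sum of a contractible complex and a free module of this rank at the left end. Dualizing shows that $\Lambda^k$ is free of rank $\binom nk$.

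Finally, $\Lambda/h\Lambda=\bigwedge\mathfrak g^*$ and $f_i^j\equiv\delta_{ij}$ modulo $h$. This gives the last assertion. ∎

A left-covariant deformation of the de Rham complex is a quotient of the universal calculus of its first order part. It therefore satisfies (ii) and equals that universal calculus. So the flat calculi are exactly these deformations.

Next we rewrite a flat calculus in the variables $x_i=hX_i$. Let $K$ be a commutative $\mathbb C[h]$-algebra in which $h^m=0$ for some $m$. Consider $K$-bilinear operations $\star$ and $\{\,,\}$ on $K[x]$ with the following properties.

**(L1)** The product $\star$ is associative with unit $1$, and every monomial is the symmetrized $\star$-product of its factors. The bracket is a Lie bracket and a derivation of $\star$ in each argument, and $a\star b-b\star a=h\{a,b\}$.

**(L2)** Each $\{x_i,x_j\}$ has only linear and quadratic terms.

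A $\star$-word of length $N$ in the $x_i$ then equals its symmetrization plus $h$ times a combination of words of lengths $N$ and $N-1$. By iteration, it involves only monomials of degrees $N-m+1,\dots,N$. Hence both operations extend continuously to $K[[x]]$. They extend to the completed tensor square as well, with
$$\{a\otimes b,c\otimes d\}=\{a,c\}\otimes b\star d+c\star a\otimes\{b,d\}.$$
A *quadratic law* over $K$ consists of such operations and a map $\Delta$ satisfying the following condition.

**(L3)** $\Delta$ is a continuous coassociative comultiplication on $K[[x]]$, with counit $a\mapsto a(0)$, which preserves $1$, $\star$ and the bracket. Moreover, $\Delta x_i=1\otimes x_i+\sum_jx_j\otimes f^j_i$ for some $f_i^j\in K[[x]]$.

A quadratic law over $R[[h]]$ means a compatible system of laws over the rings $R[h]/h^m$. The group $GL_n(K)$ acts on the laws over $K$ by linear substitutions.

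**Lemma 2.** *The substitution $x_i=hX_i$ identifies the isomorphism classes of flat pairs $(U,\mathcal X)$ with the $GL_n(\mathbb C[[h]])$-orbits of quadratic laws over $\mathbb C[[h]]$.*

**Proof.** We use the quantum duality principle [4], [7]. Let $\Delta_k^+:U\to U^{\otimes k}$ be the iterated comultiplication followed by $(\mathrm{id}-\varepsilon)^{\otimes k}$. Then
$$U\mapsto U'=\{u:\ \Delta_k^+u\in h^kU^{\otimes k}\text{ for all }k\}$$
is an equivalence from QUE algebras to topological Hopf algebras which deform the functions on a formal group. One recovers $U$ by adjoining $h^{-1}\ker\varepsilon$ and completing. Division by $h$ identifies the cotangent space of the formal group with $\mathfrak g$.

By (1.1), $\Delta_2^+\mathcal X\subset h\,\mathcal X\otimes U$. By induction, $\Delta_k^+\mathcal X\subset h^{k-1}U^{\otimes k}$. So the $x_i$ lie in $U'$ and form a system of coordinates. Their symmetrized monomials identify $U'$ with $\mathbb C[[x]][[h]]$. Define the bracket to be the commutator divided by $h$. Then (1.2) and (1.1) become (L2) and (L3).

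Conversely, a quadratic law deforms a formal group, so it has an antipode and is of the form $U'$. The elements $x_i/h$ satisfy (1.1) and (1.2). The action of $GL_n$ accounts for the choice of basis in $\mathcal X$. ∎

## 2. The semiclassical limit and the main theorem

We call a quadratic law *classical* if $h=0$ in $K$. It is then a formal Poisson group with coordinates in which right translations are affine and the bracket has degree at most two.

Let $\mathfrak b$ be a free $K$-module of rank $n$. A *pre-Lie product* on $\mathfrak b$ is a bilinear product such that
$$(v\cdot\xi)\cdot\eta-(v\cdot\eta)\cdot\xi=v\cdot(\xi\cdot\eta-\eta\cdot\xi).$$
Its commutator is a Lie bracket. Let $\delta:\mathfrak b\to\bigwedge^2\mathfrak b$ make this Lie algebra a Lie bialgebra. Write $l_v\xi=r_\xi v=v\cdot\xi$. For an endomorphism $M$ write $\widehat M=M\otimes1+1\otimes M$. Set
$$\beta(v,\xi)=\widehat r_\xi\,\delta(v)+\widehat l_v\,\delta(\xi)-\delta(v\cdot\xi).\tag{2.1}$$
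The cocycle identity for $\delta$ says that $\beta$ is symmetric. We call the triple $(\mathfrak b,\cdot,\delta)$ *admissible* if
$$\beta(v,v\cdot\xi)-\tfrac12\,\widehat r_\xi\,\beta(v,v)=(l_v\otimes l_v)\,\delta(\xi)\qquad\text{for all }v,\xi\in\mathfrak b.\tag{2.2}$$
This identity is the counterpart of Hawkins' condition on the metacurvature.

**Lemma 3.** *For every commutative $\mathbb C$-algebra $K$, classical quadratic laws over $K$ correspond naturally and bijectively to admissible triples on $K^n$.*

**Proof.** Identify the Lie algebra $\mathfrak b$ of a formal group law with the coordinate space $K^n$. In characteristic zero, right translations are affine if and only if the left-invariant vector fields are affine, that is, of the form
$$V_\xi(v)=\xi+v\cdot\xi.$$
Such fields form a Lie algebra exactly when the product is pre-Lie. In that case they determine the group law, because $\langle u,a\rangle=(ua)(0)$ identifies $K[[x]]$ with the dual of $U(\mathfrak b)$.

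Multiplicative Poisson bivectors $\pi$ correspond to cobrackets $\delta$ through $\pi(0)=0$ and $\mathcal L_{V_\xi}\pi=(V\otimes V)\delta(\xi)$, see [4]. In coordinates this equation is
$$d\pi_v(\xi+v\cdot\xi)-\widehat r_\xi\,\pi(v)=\big((1+l_v)\otimes(1+l_v)\big)\delta(\xi).\tag{2.3}$$
It determines the Taylor coefficients of $\pi$ recursively. Its parts of degrees zero and one give $\pi(v)=\delta(v)+\frac12\beta(v,v)+\cdots$. The sum of these two terms solves (2.3) if and only if it solves the part of degree two. That part is (2.2). ∎

Reducing the law of a flat pair modulo $h$ gives an admissible triple over $\mathbb C$, its *semiclassical limit*. Here $\mathfrak b=\mathfrak g^*$ is the dual Lie bialgebra. The pre-Lie product is dual to
$$X\mapsto h^{-1}(\Delta X-X\otimes1-1\otimes X)\bmod h,\qquad X\in\mathcal X.$$

**Theorem 1.** *For every $n$ there is a bijection between*

(a) *the isomorphism classes of pairs consisting of a QUE algebra of an $n$-dimensional Lie algebra and a flat left-covariant calculus on its algebra of functions, and*

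(b) *the isomorphism classes of admissible triples of rank $n$ over $\mathbb C[[h]]$.*

*The semiclassical limit of a pair is the reduction modulo $h$ of the corresponding triple.*

Triples independent of $h$ give the existence criterion.

**Corollary.** *A finite-dimensional complex Lie bialgebra $\mathfrak g$ has a quantization with a left-covariant deformation of the de Rham complex if and only if the bracket of $\mathfrak g^*$ is the commutator of a pre-Lie product satisfying (2.2). Every such product occurs as a semiclassical limit.*

## 3. Quantization of the invariant vector fields

Let $T$ be the Gerstenhaber algebra of polynomial polyvector fields on $\mathbb C^n$. Let $D$ be the Hochschild complex of polydifferential operators on $\mathbb C[x]$ which vanish when an argument is constant, with $D^0=\mathbb C[x]$. Give $x_i$ *weight* $1$ and $\partial/\partial x_i$ weight $-1$.

The cup product and the insertion operations make $D$ a *homotopy G-algebra* [8], [24]. This is a dg algebra $E$, not necessarily unital, with braces $y\{z_1,\dots,z_k\}$ of degree $-k$. The axioms say that the bar construction
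$$\mathsf BE=\bigoplus_{k\ge0}E[1]^{\otimes k}$$
is a dg bialgebra. Its comultiplication is deconcatenation. The component in $E[1]$ of $[y]\cdot[z_1|\dots|z_k]$ is $y\{z_1,\dots,z_k\}$, and this component is zero if the first factor has length at least two. Modulo shorter words, the product is the shuffle product. The words of length one form a dg Lie algebra.

We use two known results. Let $\mathcal H$ be the operad of homotopy G-algebras, and $G_\infty=\Omega\mathcal C$ the Koszul resolution of the Gerstenhaber operad.

**(F)** *There is a quasi-isomorphism of operads $G_\infty\to\mathcal H$ inducing the usual product and bracket on cohomology. For the resulting $G_\infty$-structure on $D$, there is a weight-preserving $G_\infty$-quasi-isomorphism $T\rightsquigarrow D$ which induces the Hochschild–Kostant–Rosenberg isomorphism.*

This is Tamarkin's theorem in its $GL_n$-equivariant form [22], [11], [3], together with the computation of the cohomology of $\mathcal H$ in [16]. Using normalized cochains is harmless, since their inclusion is a weight-preserving quasi-isomorphism of $\mathcal H$-algebras. Since $\mathcal H(k)$ lies in degrees $\ge1-k$, the induced $L_\infty$-structure on any $\mathcal H$-algebra is the dg Lie structure above.

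**(R)** *Let $R$ be a commutative $\mathbb C$-algebra and $E$ a Gerstenhaber algebra over $R$, not necessarily unital, which is free as a module. There is a functorial $\mathcal H$-algebra $\Phi(E)$ with a natural $G_\infty$-morphism $i:E\rightsquigarrow\Phi(E)$ whose linear term is a homotopy equivalence of complexes. Every $G_\infty$-morphism from $E$ to an $\mathcal H$-algebra equals $f\circ i$ for a strict morphism $f$.*

This is the bar–cobar adjunction [13, Sections 6.6 and 11.3], with $\Phi(E)=(\mathcal H\circ\mathcal C)(E)$. To see the homotopy equivalence over $R$, filter by the number $k$ of arguments from $E$. The quotient for $k\ge2$ is obtained by tensoring the arity $k$ part of the twisted composite product with $E^{\otimes k}$ over the symmetric group. It is contractible because $\Omega\mathcal C\to\mathcal H$ is a quasi-isomorphism.

**Lemma 4.** *Let a classical quadratic law over $R$ be given, with Lie algebra $\mathfrak b$ and Poisson bivector $\pi$. Then the following exist.*

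(i) *A unital star product $\mu$ on $R[x][[h]]$ whose commutator is $h\pi$ modulo $h^2$.*

(ii) *A topologically free bialgebra $H$ over $R[[h]]$ with $H/hH=U(\mathfrak b)$.*

(iii) *An action $\rho$ of $H$, deforming $\xi\mapsto V_\xi$, which makes $(R[x][[h]],\mu)$ a module algebra.*

*In each order in $h$, both $\mu$ and the operators $\rho(u)$ are polydifferential operators of weight at most zero.*

**Proof.** Extend scalars to $R$. Let $T_{\le0}$ and $D_{\le0}$ be the subalgebras of weight at most zero. Note that $D^0_{\le0}=R$.

*Step 1: a Gerstenhaber algebra.* The values of the fields $V_\xi$ at the origin identify $\mathfrak b$ with the tangent space. Hence $\bigwedge\mathfrak b$ embeds in $T_{\le0}$. It is closed under the Schouten bracket and, by (2.3), under $[\pi,\cdot\,]$.

Adjoin a variable $p$ of degree two, and put $[p,p]=0$ and $[p,y]=[\pi,y]$ for $y\in\bigwedge\mathfrak b$. This makes $(\bigwedge\mathfrak b)[p]$ a Gerstenhaber algebra, since the Jacobi identity on generators can be checked in $T$. Let $E$ be its part of positive degree. Then
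$$E=E'\oplus E'',\qquad E'=pR[p],\qquad E''=\big(\textstyle\bigwedge^{\ge1}\mathfrak b\big)[p],$$
where $E'$ is a subalgebra and $E''$ is an ideal.

Since $\pi$ has degree at most two, $p\mapsto\pi$ defines a morphism $E\to T_{\le0}$. By (F) and (R) we obtain a strict morphism of $\mathcal H$-algebras
$$f:\Phi(E)\to D_{\le0}.$$
Let $I$ be the kernel of $\Phi(E)\to\Phi(E')$. It is an $\mathcal H$-ideal. Since $E'$ is a retract of $E$, the complex $I$ is homotopy equivalent to $E''$.

*Step 2: the star product.* The element $hp$ solves the Maurer–Cartan equation. The $L_\infty$-part of $i$ carries it to a Maurer–Cartan element
$$P=\sum_{k\ge1}\frac{h^k}{k!}\,i_k(p,\dots,p)\in\Phi(E)^2[[h]].$$
Let $\mu$ be the ordinary multiplication plus $f(P)$. It is associative and unital. Its first order term represents $\pi$, which proves (i).

*Step 3: removing the constant terms.* The map $f$ may have a nonzero component $\chi:\Phi(E)\to D^0_{\le0}=R$. To remove it, adjoin a unit to $\Phi(E)$ and let every brace involving $1$ vanish.

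The result is again an $\mathcal H$-algebra. In the identity for iterated braces, all terms containing $1$ vanish. The distributive law becomes a tautology. In the formula for the differential of a brace, the two terms in which $1$ is multiplied by a neighbour cancel. Since $D$ is normalized, $f$ extends to a unital morphism. Put
$$\widetilde{\mathfrak a}=f^{-1}(D^{\ge1})\subset R1\oplus\Phi(E),\qquad \mathfrak a=\widetilde{\mathfrak a}\cap(R1\oplus I).$$
Both are $\mathcal H$-subalgebras, and $P\in\widetilde{\mathfrak a}[[h]]$. The map $y\mapsto y-\chi(y)1$ is an isomorphism of complexes $I\to\mathfrak a$. The cohomology algebra of $\mathfrak a$ is the positive degree part of that of $R1\oplus I$, which is $E''$.

The word $[P]$ is a primitive Maurer–Cartan element of degree one in $(\mathsf B\widetilde{\mathfrak a})[[h]]$. Adding the graded commutator with $[P]$ to the differential gives a new bialgebra differential $d_P$.

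In the commutator of $[P]$ with $[y_1|\dots|y_k]$, the words containing $P$ as a separate letter cancel. The remaining words arise by replacing some $y_j$ with $y_j\{P\}$, or a nonempty block with $P\{y_j,\dots,y_l\}$. If all $y_j\in\mathfrak a$, these new letters lie in $\mathfrak a[[h]]$, because $I$ is an ideal. Thus
$$Z=\big((\mathsf B\mathfrak a)[[h]],\,d_P\big)$$
is a dg bialgebra.

*Step 4: the cohomology of $Z$.* Filter $\mathsf B\mathfrak a$ by word length. The filtration is exhaustive and bounded below, and the first page of its spectral sequence is $\mathsf BE''$.

An element of $E''$ divisible by $p$ has degree at least three. Hence the words involving $p$ form a direct summand in degrees at least two. The other words form the bar complex of the exterior algebra. Its cohomology is the space of symmetric tensors over $\mathfrak b$, in degree zero. Consequently
$$H^{-1}(\mathsf B\mathfrak a)=H^1(\mathsf B\mathfrak a)=0,\qquad \operatorname{gr}H^0(\mathsf B\mathfrak a)=S(\mathfrak b).$$
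The last equality respects products, since the leading term of the product is the shuffle product. The words of length one give a Lie algebra map from $\mathfrak b=H^1(\mathfrak a)$ to the primitive elements. By the Poincaré–Birkhoff–Witt theorem it extends to a bialgebra isomorphism $U(\mathfrak b)\cong H^0(\mathsf B\mathfrak a)$.

The vanishing of $H^1$ allows every cocycle of degree zero to be lifted to $Z$, order by order in $h$. The vanishing of $H^{-1}$ shows that $H^0(Z)$ has no $h$-torsion. Lifting a basis and using successive approximation gives an isomorphism of modules $H^0(Z)\cong U(\mathfrak b)[[h]]$.

The same argument applies to tensor powers of $Z$. It shows that $H^0(Z)^{\otimes s}\to H^0(Z^{\otimes s})$ is an isomorphism. So $H=H^0(Z)$ is a bialgebra as in (ii).

*Step 5: the action.* The morphism $f$ maps $Z$ to $(\mathsf BD^{\ge1}_{\le0})[[h]]$, with the differential twisted by $f(P)$. This complex vanishes in negative degrees. Therefore each $u\in H$ has a well-defined image
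$$\varepsilon(u)+u_1+u_2+\cdots,\qquad u_k\in(D^1_{\le0})^{\otimes k}[[h]].$$
Set $\rho(u)=\varepsilon(u)\,\mathrm{id}+u_1$. The formula for the product gives
$$(uw)_1=\varepsilon(u)w_1+\varepsilon(w)u_1+u_1\circ w_1,$$
so $\rho$ is an algebra homomorphism. The component of length one of the cocycle equation is
$$u_1\circ\mu=\mu\circ(u_1\otimes\mathrm{id}+\mathrm{id}\otimes u_1+u_2).$$
Since the comultiplication is deconcatenation, this says
$$\rho(u)\circ\mu=\mu\circ(\rho\otimes\rho)(\Delta u).$$
Normalization gives $\rho(u)1=\varepsilon(u)1$. Modulo $h$, an element $\xi\in\mathfrak b$ acts by a Hochschild 1-cocycle representing $V_\xi$, hence by $V_\xi$ itself. This proves (iii). ∎

## 4. Proof of Theorem 1

Evaluation at the origin need not be a character of $\mu$. We correct this by a twist.

**Lemma 5.** *Every classical quadratic law over a commutative $\mathbb C$-algebra $R$ is the reduction of a quadratic law over $R[[h]]$.*

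**Proof.** Take $\mu$, $H$ and $\rho$ from Lemma 4. They extend to $F=R[[x]][[h]]$. We suppress $\rho$ and write $e(a)=a(0)$.

Let $\mathcal D$ be the $R$-module of distributions supported at the origin. The map
$$H\to\mathcal D[[h]],\qquad u\mapsto e\circ u,\tag{4.1}$$
is an isomorphism, because it is one modulo $h$. Hence there is a unique $J\in H\otimes H$ with
$$e\circ\mu=(e\otimes e)\circ J.$$
We have $J\equiv1\otimes1$ modulo $h$. Unitality gives $(\varepsilon\otimes\mathrm{id})J=(\mathrm{id}\otimes\varepsilon)J=1$. Applying $e$ to the associativity of $\mu$ and using the module algebra property gives
$$(J\otimes1)\,(\Delta\otimes\mathrm{id})(J)=(1\otimes J)\,(\mathrm{id}\otimes\Delta)(J).$$
So $J$ is a Drinfeld twist. Put
$$\Delta_J(u)=J\Delta(u)J^{-1},\qquad a\star b=\mu\big(J^{-1}(a\otimes b)\big).$$
Then $(F,\star)$ is a module algebra over the bialgebra $(H,\Delta_J)$, and $e$ is a character of $\star$. Since $\pi(0)=0$, the element $J$ is symmetric modulo $h^2$. The commutator of $\star$ is therefore still $h\pi$ modulo $h^2$.

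By (4.1), the pairing $\langle u,a\rangle=e(ua)$ identifies $(F,\star)$ with the dual algebra of $(H,\Delta_J)$. The product of $H$ thus gives a compatible comultiplication on $F$, characterized by
$$\langle u\otimes w,\Delta a\rangle=e(uwa).$$
Its counit is $e$, and modulo $h$ it is the given group law.

Every $w\in H$ acts with weight at most zero, so it preserves the span of $1,x_1,\dots,x_n$. Hence $\Delta x_i$ has the form required in (L3). The product $\star$ also has weight at most zero. Therefore $h^{-1}(x_i\star x_j-x_j\star x_i)$ has degree at most two. It is annihilated by the character $e$.

Finally, replace the monomials by the symmetrized $\star$-monomials. This change of basis preserves $e$ and the degree filtration, and it is the identity modulo $h$. It is continuous modulo each power of $h$, because $\star$ is bidifferential. In the new basis (L1)–(L3) hold, with the commutator divided by $h$ as bracket. ∎

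**Proof of Theorem 1.** Fix $m$. A quadratic law over a $\mathbb C[h]/h^m$-algebra is specified by the structure constants of its product and bracket and by the coefficients of the $f_i^j$. By the degree bounds following (L2), each coefficient of each axiom involves only finitely many of these constants. So the axioms are polynomial equations, and the functor of quadratic laws is represented by a $\mathbb C[h]/h^m$-algebra $R_m$. Moreover, $R_m/h^jR_m=R_j$ for $j\le m$.

By Lemma 3, $R=R_1$ is the finitely generated algebra representing admissible triples on $K^n$. Apply Lemma 5 to the universal classical law over $R$. We obtain compatible homomorphisms
$$\varphi_m:R_m\to R[h]/h^m$$
which are the identity modulo $h$. They are surjective because $h$ is nilpotent. The target is flat over $\mathbb C[h]/h^m$, so the kernel $N$ satisfies $N=hN$ and vanishes. Thus every $\varphi_m$ is an isomorphism.

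We can make these isomorphisms $GL_n$-equivariant. Transport the action on laws to $R[h]/h^m$, and compare it with the action induced from $R$. Suppose the two agree modulo $h^j$, as they do for $j=1$. Their difference modulo $h^{j+1}$ is a regular 1-cocycle of $GL_n$ with values in the rational module $\operatorname{Der}(R)$. Since $GL_n$ is reductive, this cocycle is a coboundary. Composing the $\varphi_m$ with $\exp(h^j\theta)$ for a suitable derivation $\theta$ makes the actions agree modulo $h^{j+1}$. These corrections converge $h$-adically.

Taking points over $\mathbb C[[h]]$ gives a $GL_n(\mathbb C[[h]])$-equivariant bijection between quadratic laws and admissible triples on $\mathbb C[[h]]^n$. Modulo $h$ it is the correspondence of Lemma 3. Passing to orbits and applying Lemma 2 proves the theorem. ∎

## 5. Examples

**The calculi of [20] on $SL_q(2)$.** Put $q=e^h$. The relations listed in [20, Section 2] for the 3D-calculus $\Gamma_1$ have the form (1.2). For $\Gamma_4$, the commutator of $X_0$ and $X_2$ contains a unit multiple of $h^2X_1^3$. The Poisson bracket then has a cubic term, so (2.2) fails.

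For $\Gamma_2$ and $\Gamma_3$ the corresponding relation is
$$q^3X_2X_0-q^{-3}X_0X_2=-q^{-1}X_1+q^{-2}(q-q^{-1})X_1^2.$$
These two calculi are therefore flat by Lemma 1. This corrects the cases $r=2,3$ of Lemma 3 in the arXiv version of [20]. Indeed, the displayed relation prevents $\omega_0\otimes\omega_2$ from lying in $\mathcal S$.

**Associative algebras.** Let $\mathfrak b$ be any finite-dimensional associative algebra. Give its commutator Lie algebra any coboundary Lie bialgebra structure, defined by $r\in\bigwedge^2\mathfrak b$. On the formal group of elements $g=1+v$, right translations are affine, and
$$\pi(v)=(g\otimes g)\,r-r\,(g\otimes g)$$
has degree at most two. So the triple is admissible, and $\mathfrak b^*$ has a quantization with a flat calculus.

**Nonstandard deformations of $SL(N)$.** Give $\mathfrak g=\mathfrak{sl}_N$ a Belavin–Drinfeld structure [2] whose triple does not involve the first simple root. Its double $\mathfrak g\oplus\mathfrak g$ acts on $N\times N$ matrices $M$ by left and right multiplication. The dual formal group is the formal neighbourhood of the identity in the projective space of matrices.

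By the dressing formula [14], its Poisson bracket is induced, up to sign, by
$$\{u,w\}=\sum_a(\xi^au)(e_aw),$$
where $e_a$ and $\xi^a$ are dual bases of $\mathfrak g$ and $\mathfrak g^*$. On linear functions of $M$ this expression is quadratic. It is antisymmetric because the Casimir tensor commutes with $M\otimes M$.

By the hypothesis on the triple, $\mathfrak g^*$ lies in the product of the two opposite maximal parabolic subalgebras belonging to the first simple root. With the factors suitably ordered, it preserves the line spanned by $z=M_{11}$. Hence the space of functions $u/z$, with $u$ linear, is $\mathfrak g^*$-stable. Also $\{z,u\}$ is divisible by $z$, so $\{u/z,w/z\}$ has degree at most two in these affine coordinates. Each of these Lie bialgebras therefore has a quantization with a flat calculus of dimension $N^2-1$. The standard structure was treated in [21].

**Remark.** The formulas defining $\Gamma^\wedge$ involve $\mathcal A$ only through its product and the action of $U$. For semisimple $\mathfrak g$ they therefore also define a calculus on the Hopf algebra of matrix coefficients, deforming the algebraic de Rham complex of the group. Theorem 1 is formal in $h$ and makes no assertion about convergence or $*$-structures. The QUE algebra is constructed together with its calculus, and we do not claim that it coincides with a prescribed Etingof–Kazhdan quantization.
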